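# One stabilization suffices for genus two Heegaard splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinstein and Scharlemann listed the ways in which two genus two Heegaard splittings of a closed orientable 3-manifold can differ, and concluded that one stabilization makes them isotopic. Berge and Scharlemann found that the list was incomplete, and for the missing examples could show in general only that two stabilizations suffice. We prove that one always suffices, in every compact orientable 3-manifold, provided the splittings partition the boundary in the same way. The proof is independent of the earlier list and yields a shorter one.

## 1 Introduction

A 3-manifold has at most one genus one Heegaard surface up to isotopy [Bo], [HR], but it can have several of genus two [BGM]. Rubinstein and Scharlemann [RS2] set out to list every way in which two genus two splittings of a closed orientable 3-manifold can differ. One conclusion they drew was that a single stabilization makes the splittings isotopic. Berge and Scharlemann [BS] later found a missing family, the *Dehn derived* pairs. They showed that two stabilizations suffice for these pairs and that one suffices for some of them, but left the general case open. Here we settle it, and also remove the hypothesis that the manifold is closed.

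Throughout, $M$ is a compact connected orientable 3-manifold with no spheres in its boundary, and $P^+$ denotes the stabilization of a Heegaard surface $P$. Unless we say otherwise, an isotopy of Heegaard surfaces need not respect a labelling of their sides.

**Theorem 1.1.** *Suppose $P$ and $Q$ are genus two Heegaard surfaces of $M$ that partition the components of $\partial M$ in the same way. Then $P^+$ and $Q^+$ are isotopic.*

The hypothesis is necessary, since neither isotopy nor stabilization changes the partition. The conclusion was known for Seifert manifolds with orientable base [Sl] and for two-bridge knot exteriors [Ha], [Ko]. Johnson's general bound for closed manifolds [Jo] gives a common stabilization of genus six. The analogue of Theorem 1.1 is false in genus four [Ta]. We do not know whether it holds for closed manifolds in genus three.

**Corollary 1.2.**

1. *The splittings given by any two unknotting tunnels of a knot or link are isotopic after one stabilization.*
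2. *If $M$ is closed, two genus two splittings with labelled sides are isotopic, respecting the labels, after two stabilizations.*
3. *If $M$ is closed and $P$ has genus two, every homeomorphism of $M$ is isotopic to one preserving $P^+$.*

Statements 1 and 3 are immediate. Statement 2 follows because the sides of a genus two splitting can be exchanged after two stabilizations. Hass, Thompson and Thurston show that two can be needed for this [HTT], so statement 2 is sharp.

The proof also describes how the two splittings are related. A *marked point* in the base of a Seifert submanifold will mean a cone point, or a puncture corresponding to a torus of $\partial M$.

**Theorem 1.3.** *Suppose $P$ and $Q$ are strongly irreducible genus two Heegaard surfaces of $M$, and $M$ is not Seifert fibered. Then they can be isotoped to coincide outside a Seifert submanifold $V$ and to be vertical inside it, so that one of the following holds.*

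- *$V$ has at most three components. Each meets $P$ and $Q$ in one annulus apiece and fibers over a disk with at most two marked points.*
- *$V$ meets $P$ and $Q$ in two annuli apiece. It fibers over a disk with at most three marked points, or over an annulus or Möbius band with at most two.*

Section 2 treats the Dehn derived pairs. Sections 3 and 4 treat all pairs that differ only inside a Seifert submanifold. Sections 5 and 6 show that every strongly irreducible pair is of this kind, unless $M$ itself is Seifert fibered, and Section 7 completes the proofs.

The use of sweep-outs and the method of aligning two surfaces come from [RS1] and [RS2]. We count essential saddles as in [STo], and follow a path of Morse functions on a surface as in [HT]. The classification theorems of [RS2] and [BS] are not used.

## 2 Stabilizing Dehn derived splittings

Write $\eta$ for a regular neighborhood. The genus of a compression body is that of $\partial_+$, so one of genus one is a solid torus or $T^2\times I$. We use the following standard fact without comment. Suppose an incompressible surface in a compression body has no closed components and has its boundary in $\partial_+$. Then it cuts the compression body into compression bodies, and it is $\partial$-compressible unless it consists of disks.

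**Definition 2.1.** Disjoint curves or annuli $u_1,\dots,u_r\subset\partial_+U$ form a *primitive system* in the compression body $U$ if there are disjoint disks $D_i\subset U$ such that $D_i$ crosses $u_i$ once and misses the other $u_j$.

A primitive system does not separate $\partial_+U$. Gluing genus one compression bodies to $U$ along such a system of annuli gives a compression body. So does Dehn surgery on, or drilling of, their pushed-in cores. If $U$ is a genus two handlebody and $r\ge1$, then $U$ is a collar of the annuli together with a single 1-handle.

**Lemma 2.2.** *Suppose $M=A\cup_PB$ is a Heegaard splitting, $W\subset M$ is obtained by attaching a 1-handle to $A$, and $\partial_+W$ is a Heegaard surface of $M$. Then $\partial_+W$ is isotopic to $P^+$.*

**Proof.** The surface $\partial_+W$ is a Heegaard surface of $B$ separating $\partial_+B$ from $\partial_-B$. By [ST], every such surface is obtained by stabilizing a parallel copy of $\partial_+B$. ∎

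The next two lemmas adapt arguments from [BS, Sections 3 and 4].

**Lemma 2.3.** *Suppose $M=H\cup C$, where $C$ is a genus two compression body and $H\cap C=\partial_+C$. Let $R\subset H$ be a properly embedded annulus with $\partial R\subset\partial_+C$, and let $\gamma$ be a spanning arc of $R$. Suppose cutting $H$ along $R$ gives one side $A$ of a Heegaard surface $P$, or gives $A$ and a solid torus. Then $\partial_+(C\cup\eta(\gamma))$ is isotopic to $P^+$.*

**Proof.** Since $R-\eta(\gamma)$ is a disk, $H-\eta(\gamma)$ is in either case $A$ with a 1-handle attached. Its complement $C\cup\eta(\gamma)$ is a compression body. Apply Lemma 2.2. ∎

**Lemma 2.4.** *Suppose $U$ is a genus two compression body with $\partial_-U\ne\emptyset$, and $u_1,u_2\subset\partial_+U$ are disjoint annuli, each of them primitive. Then their spanning arcs, pushed into $U$, are isotopic through arcs with ends outside the two annuli.*

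**Proof.** Here $U$ is $T^2\times I$ with a 1-handle attached. It is well known that the cocore $D$ is the only non-separating meridian disk of $U$, up to isotopy. So $D$ can be taken to meet each $u_i$ in one spanning arc. Slide one arc across $D$ to the other. ∎

Now let $M_0=U\cup_FU'$ be a genus two splitting of a closed manifold. Let $J,L\subset F$ be disjoint collections of curves, each a primitive system in both $U$ and $U'$. A curve of $J$ may be parallel to a curve of $L$. Construct $M$ by doing Dehn surgery on, or drilling out, each curve of $J\cup L$.

If we first push $J$ into $U$ and $L$ into $U'$, then $F$ becomes a Heegaard surface $P$ of $M$. Pushing the curves the other way gives a Heegaard surface $Q$. The Dehn derived pairs of [BS] arise when $J$ and $L$ are single curves and surgery is done on both.

**Proposition 2.5.** *For these surfaces, $P^+$ and $Q^+$ are isotopic.*

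**Proof.** We may assume $J\neq\emptyset$. Write $M_0=U\cup(F\times I)\cup U'$, with $J\cup L$ in the middle level. Let $R$ be a neighborhood of $J$ in $F$. Let $T$ and $W'$ be the submanifolds of $M$ that come from $R\times I$ and $(F-R)\times I$, and put
$$W=U\cup T\cup U'.$$

The compression body $U\cup T$ is one side of $P$. Since $J$ is primitive in $U'$, the manifold $W$ is obtained from it by attaching a 1-handle. In the same way, $W$ is obtained by attaching a 1-handle to the side $T\cup U'$ of $Q$. By Lemma 2.2 it remains to see that $W'$ is a compression body.

The surface $F-L$ is connected and contains $J$, so every component of $F-R-L$ is adjacent to $R$. Hence there are disjoint proper arcs in $F-R$, one for each curve of $L$, crossing that curve once and missing the others. Their products with $I$ show that $L$ is a pushed-in primitive system in the handlebody $(F-R)\times I$. So $W'$ is a compression body. ∎

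**Remark.** This isotopy takes the side of $P^+$ containing $U$ to the side of $Q^+$ containing $U'$. The constructions of [BS] keep $U$ on the same side throughout.

## 3 Splittings that differ along vertical annuli

Let $M=A\cup_PB=X\cup_QY$ be genus two splittings. Call a curve on a Heegaard surface *trivial* if it bounds a disk on one side, that is, if it is inessential or a meridian.

**Definition 3.1.** A *frame* for $P$ and $Q$ is a Seifert fibered submanifold $V\subset M$, possibly disconnected and possibly containing tori of $\partial M$, such that:

1. $P\cap V$ and $Q\cap V$ consist of vertical annuli whose cores are nontrivial in $P$ and $Q$ respectively, and $P$ meets each torus of the frontier of $V$;
2. for a suitable naming of the sides, $A-V=X-V$;
3. the closure $S$ of $P-V=Q-V$ has no annulus components.

Since $\chi(S)=-2$, each of $P\cap V$ and $Q\cap V$ consists of $k\le3$ annuli. Let $U$ and $U'$ be the closures of $A-V$ and $B-V$. They meet $V$ in incompressible annuli $u_1,\dots,u_k$ and $u_1',\dots,u_k'$.

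By Euler characteristic, cutting $A$ along the $u_i$ gives one compression body of genus two, and the rest have genus one. Every component of $U$ has a component of $S$ in its boundary, so $U$ is the genus two piece. Similarly $U'$ is a genus two compression body. Condition 3 implies that no two $u_i$ are parallel in $\partial_+U$.

Let $O$ be the base of $V$, with its marked points. The curves $\partial S$ project to $2k$ *corners*. These divide $\partial O$ into *sides*, which we also call $u_i$ and $u_i'$. The annuli $P\cap V$ project to $k$ arcs joining the corners, the *diagram* of $P$.

The diagram divides $O$ into *lower regions*, the images of $A\cap V$, and *upper regions*, the images of $B\cap V$. Each region is the base of a genus one compression body, so it is a disk with at most one marked point. Call $u_i$ *active* for $A$ unless its region is an unmarked bigon, and similarly for $B,X,Y$.

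If the diagrams of $P$ and $Q$ share an arc up to isotopy, we can cut $O$ along it and discard any component left without corners. This gives a frame with smaller $k$.

The following two lemmas are variants of results in [RS2, Sections 5 and 7].

**Lemma 3.2.** *A frame can be enlarged, changing $O$ only by adding marked points, so that the active annuli of each of $A,B,X,Y$ form a primitive system in $U$ or $U'$, as appropriate. In particular, each has at most two active annuli.*

**Proof.** Consider $A$. If it has active annuli, let $D$ be a $\partial$-compressing disk for their union. Suppose $D$ lay over a region with an active side. On the boundary torus of that piece, $\partial D$ would cross the parallel annuli $u_i$ once in total. The piece would be a solid torus attached along one longitudinal annulus, and the region would be an unmarked bigon, a contradiction.

So, regarding the pieces over unmarked bigons as collars, $D$ lies in $U$. It crosses one active annulus $u_1$ once and misses the others. The frontier of $\eta(u_1\cup D)$ is a disk that cuts $U$ into a collar of $u_1$ and a genus one compression body $U_1$.

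The other active annuli are essential in the torus $\partial_+U_1$. Two of them would be parallel in $\partial_+U$, so there is at most one, $u_2$. If there is none, or if $U_1$ is a solid torus with longitude $u_2$, the active annuli form a primitive system.

Otherwise the fibering of $u_2$ extends over $U_1$ with one marked point. Add to $V$ all of $U_1$ except a collar of the annulus $\partial_+U_1-u_2$. This gives a frame with the same $S$ and one more marked point. A frame has at most $2k$ marked points, so after finitely many steps no such enlargement is possible for any of $A,B,X,Y$. ∎

From now on frames are assumed to have been enlarged in this way. A diagram then has at most one lower square and at most one upper square, and its other regions are bigons.

Conversely, suppose $k$ disjoint arcs joining the corners separate the sides $u_i$ from the sides $u_i'$. Suppose the regions are disks with at most one marked point, and the active annuli form primitive systems. Then the arcs are the diagram of a Heegaard surface, by the remarks after Definition 2.1.

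**Lemma 3.3.** *If $\{u_1,u_2\}$ is a primitive system in $U$ and $u_3$ is also primitive, then $U\cong S_1\times I$, where $S_1$ is a pair of pants and $\partial S_1\times I=u_1\cup u_2\cup u_3$.*

**Proof.** The three annuli are non-separating, so $S$ consists of two pairs of pants, each adjacent to all three. Let $S_1$ be one of them. Choose a basis $x,y$ of $\pi_1U$ represented by $u_1,u_2$.

We may assume that $\pi_1S_1$ has a basis mapping to $x$ and $wyw^{-1}$, with product representing $u_3$. We may also assume that the reduced word $w$ neither begins with $x^{\pm1}$ nor ends with $y^{\pm1}$. If $w\ne1$, then $xwyw^{-1}$ is cyclically reduced and contains both $y$ and $y^{-1}$. No primitive element of a rank two free group has such a form [CMZ].

So $\pi_1S_1\to\pi_1U$ is an isomorphism, and $U$ is a product by [He, Theorem 10.2]. ∎

**Theorem 3.4.** *If $P$ and $Q$ have a frame, then after isotopy they have a frame of one of two types:*

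(I) *every component of $O$ is a disk with two corners;*

(II) *$k=2$, and $O$ is a disk with four corners, an annulus or a Möbius band.*

**Proof.** Minimize $k$, allowing isotopies. Then the diagrams share no arc. If the diagram of $P$ has no square, we have (I). If it has a square and $k=2$, we have (II).

Suppose then that $k=3$ and that $P$ has a square, say a lower one with sides $u_1,u_2$. Then $u_3$ is inactive for $A$. It is active for $X$, since otherwise the diagrams share an arc. So Lemma 3.3 applies to $U$.

At least one diagram has an upper square. Otherwise $u_1,u_2$ would lie in a component of $O$ with four corners. Then $Q$ would also have a lower square there, and $u_3$ would be inactive for $X$. Hence the preceding argument applies to $U'$ as well.

So $U\cup U'$ fibers over the circle, with the components of $S$ as fibers. Flowing halfway around the circle preserves $S$ and exchanges $U$ with $U'$. Extend this isotopy over a collar in $V$, taking Seifert fibers to Seifert fibers. Its effect on the diagram of $P$ is to rotate each circle of $\partial O$ by one *step*, that is, from each corner to the next.

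Both diagrams have a square, and therefore an unmarked bigon. These bigons can be chosen on the same circle of $\partial O$. Indeed, either $O$ is a disk with six corners, or it has a component with two corners in which each diagram has an unmarked bigon. After enough steps the two bigons coincide, contradicting the minimality of $k$. ∎

## 4 Comparing splittings within a frame

Write $P\approx Q$ if $P^+$ and $Q^+$ are isotopic. Since stabilization is unique, this is an equivalence relation.

**Lemma 4.1.** *If $P$ and $Q$ have a frame of type (I) and partition $\partial M$ in the same way, then $P\approx Q$.*

**Proof.** We first show that $P^+$ depends only on which marked points lie below the diagram of $P$. This information determines the arc in a component of $O$ with at most one marked point.

Consider a component with $p$ below the arc and $q$ above it, and temporarily use the corresponding component $V_1$ alone as the frame. Then $u_1$ and $u_1'$ are primitive. A spanning arc of $u_1'$ is $\partial$-parallel in $B$, so drilling it out stabilizes $P$.

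What remains of $B$ is a regular neighborhood of the union of $U'$, the fiber or boundary torus over $q$, and an arc $\delta$ joining them. The arc $\delta$ projects to an embedded arc missing $p$. Since $u_1$ is primitive, $U\cup V_1$ is the boundary connected sum of $V_1$ and a genus one compression body. The foot of $\delta$ can therefore be slid freely around the frontier torus of $V_1$. All choices of $\delta$ are then isotopic, which proves the claim.

So we may discard each component of $O$ in which $P$ and $Q$ place the marked points on the same sides. Every remaining marked point lies either below $P$ and above $Q$, or the reverse. Call these sets $J$ and $L$. The sides of the components meeting $J$ are the active annuli of $A$ and $Y$. Those of the components meeting $L$ are the active annuli of $X$ and $B$.

**Case 1.** *$U$ and $U'$ are handlebodies.*

In each component of $O$ choose an arc joining the corners and passing through the marked points. By the claim, we may assume that both diagrams are obtained by pushing these arcs off the marked points. Replace each marked point by an ordinary point, by surgery or filling. This exhibits $P$ and $Q$ as a pair to which Proposition 2.5 applies.

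**Case 2.** *One of them, say $U$, contains a component of $\partial M$.*

The partitions agree, so $\partial_-A=\partial_-X$ and all the marked points are cone points. Since $U$ has no primitive system of two annuli, $|J|,|L|\le1$. We use Lemma 2.3 with $C=U'$ and $H=U\cup V$.

If only one marked point remains, we may assume it lies in $J$. Then $B$ is isotopic to $U'$. Lemma 2.3, with $R=u_1$, shows that $Q^+$ is the frontier of $U'$ with a 1-handle attached. By Lemma 2.2 this surface is $P^+$.

If two marked points lie in different components, then $P^+$ and $Q^+$ are given by spanning arcs of the annuli $u_1$ and $u_2$. These arcs are isotopic in $H$ by Lemma 2.4.

If they lie in one component, use the annuli $P\cap V$ and $Q\cap V$. These are properly isotopic in $V$, since each projects to an arc separating the two cone points. As above, $V$ is a boundary connected summand of $H$, so the spanning arcs are isotopic in $H$. ∎

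In particular, two diagrams in a frame of type (II) are equivalent if they share an arc and give the same partition.

**Lemma 4.2.** *Suppose $k=2$, both $\{u_1,u_2\}$ and $\{u_1',u_2'\}$ are primitive systems, and the diagram of $P$ has a square. Rotate each circle of $\partial O$ by one step, in either direction, dragging the arcs along. The resulting Heegaard surface $P'$ satisfies $P\approx P'$.*

**Proof.** Say the square is lower; the rotation makes it an upper square. Extend the original square by two thin bands. These start near $u_1$ and $u_2$, pass one corner each in the direction of rotation, and end on the sides $u_i'$. Let $T\subset V$ lie over the extended square.

Thicken $S$ to $S\times I$, separating $U$ from $U'$. Then $U\cup T$ is a side of $P$ and $T\cup U'$ is a side of $P'$. The manifold $W=U\cup T\cup U'$ is obtained from either by attaching a 1-handle.

The complement of $W$ is $S\times I$ with pieces of $V$ attached along the four annuli $\partial S\times I$. At the two corners passed by the bands, these pieces are collars. The other pieces lie over the upper regions of $P$ and are genus one compression bodies. Since $S$ is a four-holed sphere, their two attaching annuli form a primitive system in $S\times I$. So the complement is a compression body, and Lemma 2.2 applies. ∎

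Call this operation a *turn*.

**Theorem 4.3.** *If $P$ and $Q$ have a frame and partition $\partial M$ in the same way, then $P\approx Q$.*

**Proof.** By Theorem 3.4 and Lemma 4.1 we may assume the frame has type (II).

In the first two cases both pairs of annuli are primitive systems. There we add ordinary points to the set of marked points, and isotope the diagrams, so that every region contains exactly one marked point. Let $\Gamma$ be the group of isotopy classes of homeomorphisms of $O$ that fix $\partial O$ and permute the marked points, disregarding their types. It acts transitively on such diagrams having a lower square, and all of them give Heegaard surfaces. To move between them it suffices to apply generators of $\Gamma$, each chosen in standard position relative to the current diagram.

**Case 1.** *$O$ is an annulus or a Möbius band.*

Each diagram has two squares. There are two marked points and $U,U'$ are handlebodies, so all diagrams give the same unordered partition.

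By the Birman exact sequence, $\Gamma$ is generated by the following elements:

- the half twist exchanging the marked points across one arc of the diagram;
- the slide of both marked points halfway around the core of $O$;
- for the annulus, the Dehn twist about a boundary circle.

The first preserves an arc, so Lemma 4.1 applies. The second has the effect of a turn. The third is the difference between two turns that rotate that boundary circle in opposite directions and the other circle in the same direction. Hence $P\approx Q$.

**Case 2.** *$O$ is a disk and both pairs of annuli are primitive systems.*

After turns, we may assume both diagrams have a lower square. Here $\Gamma$ is the three-string braid group. Its generators $\sigma_1,\sigma_2$ exchange the marked point in the square with the marked point in one of the bigons. Each preserves an arc.

If the squares of $P$ and $Q$ contain different marked points, one $\sigma_i$ changes the diagram of $P$ so that they contain the same one. The new diagram gives the partition of $Q$, hence that of $P$, so Lemma 4.1 applies to this change.

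The two diagrams now differ by a braid fixing the middle point. Such braids are generated by $\sigma_1^2,\sigma_2^2$ and $\Delta=\sigma_1\sigma_2\sigma_1$, because $\sigma_1^2,\sigma_2^2,\Delta^2$ generate the pure braid group. Each $\sigma_i^2$ preserves an arc and the partition, and $\Delta$ has the effect of two turns. Hence $P\approx Q$.

**Case 3.** *$O$ is a disk and one pair, say $\{u_1',u_2'\}$, is not a primitive system.*

Both diagrams have a lower square and at most one marked bigon. We may assume they share no arc. Then $P$ has a marked bigon at $u_1'$, say, and $Q$ has one at $u_2'$. So each $u_i'$ is primitive. Adding an ordinary point if necessary, assume there are two marked points.

Record the contents of the first bigon, the square and the second bigon as a triple. Then $P$ has type $(p,q,\emptyset)$, and $Q$ has type $(\emptyset,p,q)$ or $(\emptyset,q,p)$. Diagrams of the same type share an arc and give the same partition, so they are equivalent.

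Suppose $Q$ has type $(\emptyset,p,q)$. Move the first arc of $P$ across $p$ and the second across $q$, within disjoint disks. This gives a diagram of the same type as $Q$. The disks define a frame of type (I), so $P\approx Q$.

Suppose $Q$ has type $(\emptyset,q,p)$. If $U'$ is a handlebody, all three types give the same partition. We can then pass from $P$ to type $(\emptyset,p,q)$, which shares an arc with $Q$.

Otherwise $\partial_-U'\ne\emptyset$. Let $T\subset V$ lie over a strip from $u_1'$ to $u_2'$ that contains $p$ but not $q$, and put $H=U'\cup T$. The complement of $H$ is a genus two compression body, since $\{u_1,u_2\}$ is primitive. Cutting $H$ along $u_2'$ or $u_1'$ gives the upper side of a diagram of the type of $P$ or $Q$ respectively. Lemmas 2.3 and 2.4 now give $P\approx Q$. ∎

## 5 Positioning a pair of splittings

In this section and the next, $P$ and $Q$ are *strongly irreducible*: both sides have meridians, and any two meridians on opposite sides intersect. They then intersect at least twice, since a stabilized genus two splitting is reducible. By Haken's lemma $M$ is irreducible.

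We use Scharlemann's no nesting lemma [Sc1, Lemma 2.2]: if a curve on a strongly irreducible Heegaard surface bounds a disk in $M$ transverse to the surface, then the curve is trivial. Consequently a curve of transverse intersection of $P$ and $Q$ is trivial in one surface if and only if it is trivial in the other.

For a subsurface $F\subset P$, discard the components that lie in disks of $P$, and cap off the inessential boundary curves of the others. Let $e(F)\geq 0$ be minus the Euler characteristic of the result. This number is additive when subsurfaces are glued along curves.

Call a transverse position of $P$ and $Q$ *balanced* if $e(P\cap X)=e(P\cap Y)=1$. Call it *clean* if no curve of $P\cap Q$ is a meridian of $A$ or $B$. Call $P$ *special* if a meridian of $A$ and a meridian of $B$ meet in exactly two points, with opposite signs.

**Lemma 5.1.** *In a balanced position, if a meridian of $A$ is disjoint from $Q$, then some curve of $P\cap Q$ is a meridian of $A$. The same holds for $B$.*

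**Proof.** The meridian lies in an annulus, pair of pants or once-punctured torus bounded by essential curves of $P\cap Q$. Either it is parallel to a boundary curve, or it is non-separating in a once-punctured torus. In the second case the boundary is a band sum of two copies of the meridian. ∎

**Theorem 5.2.** *After an isotopy, one of the following holds.*

1. *$P$ and $Q$ are in a clean balanced position.*
2. *$P$ and $Q$ are transverse except at two saddles, where the normal pointing into $A$ points to the same side of $Q$. A regular neighborhood $N\subset P$ of the singular components of $P\cap Q$ has $\chi(N)=-2$ and nontrivial boundary curves.*
3. *$P$ is special.*

**Proof.** Let $g\colon M\to[0,1]$ be a sweep-out function for $Q$, with level surfaces $Q_t$ and sublevel sets $X_t$. Choose an isotopy $P_s$ of $P$, for $0\le s\le1$, as follows. At $s=0$, shrink $A$ so close to a generic spine that it has two meridians whose images under $g$ are disjoint. At $s=1$, do the same for $B$.

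Make the isotopy generic, as in [RS1]. Each $P_s$ meets the spines of $X$ and $Y$ in finitely many points. Thus $e(P_s\cap X_t)$ is $0$ for $t$ near $0$ and $2$ for $t$ near $1$. In the intervening range, $g|P_s$ is Morse with distinct critical values, except for finitely many $s$. At each exception there is one birth or death, or two critical values cross.

As $t$ increases, $e(P_s\cap X_t)$ changes only at saddles, and by at most one for each saddle. So every unexceptional $s$ has a balanced level.

Suppose no balanced level is clean. Label $s$ with $A$ if the intersection at some balanced level contains a meridian of $A$, and similarly for $B$. Each label is an open condition. No $s$ has both labels, since distinct level curves are disjoint. By Lemma 5.1, $s=0$ has label $A$ and $s=1$ has label $B$.

Hence some exceptional value $s_0$ has label $A$ just to its left, label $B$ just to its right, and no balanced level itself. At $s_0$ the number $e$ jumps from $0$ to $2$ at a level containing two saddles $v_1,v_2$. Put $P$ and $Q$ in this position. Let $G$ be the union of the singular components of $P\cap Q$, and let $N=\eta(G)\subset P$. Since $e(N)=2$, the curves $\partial N$ are essential and $P-N$ consists of annuli.

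Each vertex of $G$ can be smoothed as in the levels below or as in the levels above. The two *pure* smoothings make the same choice at both vertices, and together give $\partial N$. The two *mixed* smoothings appear in balanced levels on the two sides of $s_0$.

Those balanced levels contain meridians $a$ of $A$ and $b$ of $B$. Since $a$ and $b$ must intersect, they belong to the mixed smoothings, and $G$ is connected. The curves $\partial N$ miss both $a$ and $b$, so they are nontrivial.

Orient $G$ as the boundary of $P\cap X$. Two edges enter and two leave each vertex, and a smoothing matches them. The mixed smoothings can be drawn in $N$ to cross once beside each edge joining $v_1$ to $v_2$, and nowhere else. The sign of the crossing is given by the direction of the edge. If there are only two such edges, their directions are opposite and $P$ is special.

Otherwise $G$ has edges $e_1,e_3$ from $v_1$ to $v_2$ and edges $e_2,e_4$ back. Its smoothings fall into two opposite pairs:
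$$\{e_1e_2,\ e_3e_4\},\ \{e_1e_4,\ e_3e_2\}\qquad\text{and}\qquad\{e_1e_2e_3e_4\},\ \{e_1e_4e_3e_2\}.$$
If the first pair were mixed, $a$ and $b$ would meet once. So the second pair consists of $a$ and $b$. The surface $N$ is a four-holed sphere with boundary
$$x_1=e_1e_2,\quad x_2=e_3e_4,\quad y_1=e_1e_4,\quad y_2=e_3e_2,$$
and each of $a,b$ separates the $x_i$ from the $y_i$.

If the normals into $A$ point to the same side of $Q$ at $v_1$ and $v_2$, conclusion 2 holds. Suppose they do not. We show that $P$ is special.

As seen in $Q$, the pure and mixed smoothings are now interchanged. So a neighborhood of $G$ in $Q$ is a twice-punctured torus bounded by $a$ and $b$, in which $x_1$ and $y_1$ cross once. In $Q$ the curves $a,b$ are disjoint and trivial, so both bound disks on one side, say $X$. The boundary of $\eta(x_1\cup y_1)\subset Q$ is a band sum of $a$ and $b$. It therefore bounds a disk cutting a genus one compression body from $X$. Hence $x_1,y_1$ generate a cyclic or peripheral subgroup of $\pi_1M$.

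Let $D_a\subset A$ and $D_b\subset B$ be the disks bounded by $a$ and $b$. Extending their boundaries to $G$ gives an embedded torus $T=G\cup D_a\cup D_b$ with $T\cap P=G$. The loops $x_1,y_1$ generate $\pi_1T$. Thus $T$ is compressible or, by [W2], $\partial$-parallel. In particular it separates $M$.

It follows that the annuli $P-N$ join $x_1$ to $x_2$ and $y_1$ to $y_2$, so $a$ and $b$ separate $P$. Each side of $T$ is the union of two genus one compression bodies along an incompressible annulus of $P$. Unless one of the two is a solid torus on which the annulus is longitudinal, that side fibers over a disk with two marked points. This cannot happen on both sides of $T$.

By symmetry, assume that $x_1$ is a longitude of a solid torus cut from $A$ by $D_a$. This solid torus has a meridian $a'$ that misses $a$ and meets $N$ in one arc from $x_1$ to $x_2$. The curve $b$ meets the pair of pants bounded by $x_1,x_2,a$ in two arcs. So $a'$ can be chosen to meet $b$ at most twice. It must meet $b$, and $b$ is separating, so they meet twice with opposite signs. ∎

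## 6 Alignment of $P$ and $Q$

Write $P_X=P\cap X$, and similarly $P_Y,Q_A,Q_B$.

**Lemma 6.1.** *A clean balanced position can be changed by isotopy to one with the following properties. Every curve of $P\cap Q$ is nontrivial in both surfaces. Each of $P_X,P_Y,Q_A,Q_B$ has Euler characteristic $-1$, is incompressible in its compression body, and contains no $\partial$-parallel annulus.*

**Proof.** An intersection curve that is inessential in $Q$ is trivial in $P$, hence inessential in $P$. Innermost disk isotopies remove all such curves and keep the position clean and balanced.

Suppose a remaining curve is inessential in $P$. An innermost disk of $P$ is then a meridian disk of $Y$, say. Let $F$ be the component of $P_Y$ with $e(F)=1$. It misses that disk, so it lies in a genus one compression body $Y_1$ obtained by cutting $Y$ along the disk.

Compress $F$ in $Y_1$ as far as possible. Each compression is along a curve that can be taken to lie in $F$. That curve is trivial in $P$ by the no nesting lemma, and so inessential in $P$ by Lemma 5.1. Hence the final incompressible surface still has a component with non-abelian fundamental group. This is impossible, since $\pi_1Y_1$ is abelian.

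So all intersection curves are nontrivial, and $\chi(P_X)=\chi(P_Y)=-1$. The closed orientable surface $P_X\cup Q_A$ has even Euler characteristic, so $\chi(Q_A)=\chi(Q_B)=-1$. Lemma 5.1 now applies to both $P$ and $Q$. None of the four surfaces contains a meridian, so all are incompressible. Finally, push innermost $\partial$-parallel annuli across until none remain. This only deletes intersection curves, so it preserves the other properties. ∎

**Theorem 6.2.** *In cases 1 and 2 of Theorem 5.2, $P$ and $Q$ can be isotoped to have a frame.*

**Proof.** We first arrange that $P\cap Q$ is a subsurface $S_0$ with $\chi(S_0)=-2$ and nontrivial boundary curves, along which $A$ and $X$ lie on the same side. To *flatten* along a curve or arc of intersection will mean to rotate $P$ about it onto $Q$, closing the quadrants $A\cap Y$ and $B\cap X$.

**Case 1.** Here we follow [RS2, Section 9]. Begin with the position of Lemma 6.1. Each of the four surfaces has a $\partial$-compressing disk, lying in one of $A\cap X$, $A\cap Y$, $B\cap X$, $B\cap Y$.

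The boundary of such a disk consists of an arc in $P$ and an arc in $Q$. By incompressibility, both arcs are essential in their respective subsurfaces. Neither lies in an annulus component. Indeed, $\partial$-compressing that annulus would either show it to be $\partial$-parallel or produce a meridian disjoint from $P\cap Q$.

Each of $A,B,X,Y$ contains one of these disks, so there are disks in two opposite quadrants. Interchanging $X$ and $Y$ if necessary, take them in $A\cap Y$ and $B\cap X$. Flatten along all curves of $P\cap Q$, and push a band of $P$ across each disk onto $Q$.

This gives $S_0$. Its boundary curves are essential, since they arise by cutting surfaces of Euler characteristic $-1$ along essential arcs. They are not meridians, by Lemma 5.1.

**Case 2.** Name the sides so that the normals into $A$ and $X$ agree at both saddles. Flatten along the edges of the singular graph, so that $N$ lies in both surfaces. The curves $\partial N$ are nontrivial in both, so $P-N$ and $Q-N$ consist of annuli. Each remaining intersection curve is therefore inessential in both surfaces or nontrivial in both. Remove curves of the first kind by innermost disk isotopies and flatten along the others. This gives $S_0$.

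In either case let $S$ be the union of the components of $S_0$ that are not annuli. The incompressible annuli $Q-S_0$ cut each of $A$ and $B$ into one genus two compression body and some of genus one. Only the genus two pieces are adjacent to $S$.

Let $V$ be the union of the genus one pieces and a regular neighborhood of the closure of $(P\cup Q)-S$. That neighborhood is fibered by circles, with $P$ and $Q$ vertical. The circles are nontrivial, so the fibering extends to a Seifert fibering over the genus one pieces. Thus $V$ is a frame. ∎

## 7 Heegaard splittings when $M$ is Seifert fibered or reducible

Suppose $P$ is strongly irreducible and special, with meridian disks $D_a,D_b$ meeting twice. Then $Z=\eta(D_a\cup D_b)$ is a solid torus. The pair $(Z,P\cap Z)$ has the model
$$\Big(D^2\times S^1,\ \big\{(z,\theta):\operatorname{Re}z^2=\tfrac12(1-|z|^2)\cos\theta\big\}\Big),$$
in which the disks lie in $\{\operatorname{Im}z=0\}$ and $\{\operatorname{Re}z=0\}$. The 1-handles dual to the disks have horizontal cores, lying over diameters of $D^2$.

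The four curves $P\cap\partial Z$ are fibers of $Z$. They are essential in $P$, since otherwise $\partial D_a$ and $\partial D_b$ would form a bigon. They are not meridians, since they miss both disks. So $P-Z$ consists of two annuli with nontrivial cores, cutting $M-Z$ into genus one compression bodies.

The product fibering of $Z$ therefore extends to a Seifert fibering $\mathcal F_P$ of $M$. Its base is $S^2$ with at most three marked points or $RP^2$ with at most two. The complement of $Z$ is a frame with $k=2$ in which both pairs of annuli are primitive systems.

**Proof of Theorem 1.3.** Since $M$ is not Seifert fibered, $P$ is not special. Apply Theorems 5.2, 6.2 and 3.4, and recall that each region has at most one marked point. ∎

**Proposition 7.1.** *If $P$ and $Q$ are strongly irreducible and special, and partition $\partial M$ in the same way, then $P\approx Q$.*

**Proof.** Suppose first that $\mathcal F_P$ and $\mathcal F_Q$ are isotopic. Make them equal, and make the two solid tori $Z$ coincide by a fiber-preserving isotopy. The model is invariant under $z\mapsto\bar z$ and $\theta\mapsto-\theta$, so we can also arrange that $P\cap Z=Q\cap Z$. Then Theorem 4.3 applies.

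Schultens proved that two irreducible Heegaard surfaces of the same genus in a closed orientable Seifert manifold with orientable base are isotopic after one stabilization [Sl]. This covers closed $M$ with base $S^2$. It also covers closed $M$ with base $RP^2$ and at most one cone point, since an irreducible manifold of this kind fibers over $S^2$ as well.

In the remaining cases $M$ is Haken. Its Seifert fibering is then unique up to isotopy, unless $M$ is a solid torus, $T^2\times I$, the twisted $I$-bundle $K$ over the Klein bottle, or a closed flat manifold ([St, Section 3], [W2]). In the first two, Heegaard surfaces are determined by their genus and partition [ST]. Two cases remain.

**Case 1.** *$M=K$.*

In either fibering of $K$, Theorem 4.3 lets us replace $P$ by a surface whose diagram has the puncture in a lower square. Its lower side is a neighborhood of $\partial M$ and a spanning arc of an essential vertical annulus. Every essential annulus in $K$ is isotopic to a union of $I$-fibers. So $P$, and likewise $Q$, is equivalent to the frontier of a neighborhood of $\partial M$ and one $I$-fiber.

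**Case 2.** *$M$ is flat, with base $RP^2$ and two cone points.*

This is the Hantzsche–Wendt manifold. Each of its Seifert fiberings is isotopic to a fibering by parallel geodesics, in one of the three directions preserved by the holonomy. Two such directions span an invariant plane. So we may assume that an incompressible torus $T$ is vertical in both $\mathcal F_P$ and $\mathcal F_Q$.

The torus cuts $M$ into two copies $K_1,K_2$ of $K$. In $\mathcal F_P$, let $K_1$ lie over a disk containing the two cone points and $K_2$ over a Möbius band. Move $Z$ into $K_2$. By Theorem 4.3 we may assume that $P\cap K_1$ is one annulus, separating the exceptional fibers. Let $\gamma_1$ be its spanning arc.

Now $A\cap K_2$ is a collar of $A\cap T$ together with a 1-handle. Its core $\gamma_2$ lies over an essential arc of the Möbius band. Each $\gamma_i$ spans an essential annulus in $K_i$, so it is isotopic to an $I$-fiber. By Lemma 2.3, with $C=B\cap K_2$, the sides of $P^+$ are
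$$(K_1-\eta(\gamma_1))\cup\eta(\gamma_2)\quad\text{and}\quad(K_2-\eta(\gamma_2))\cup\eta(\gamma_1).$$
This surface depends only on $T$, so it is also $Q^+$. ∎

**Proof of Theorem 1.1.** If $\partial M$ has a genus two component, both surfaces are parallel to it. So assume $\partial M$ consists of tori.

Suppose $P$ and $Q$ are strongly irreducible. If both are special, use Proposition 7.1. Otherwise we may assume that $P$ is not special, and Theorems 5.2, 6.2 and 4.3 apply.

Suppose finally that $P$, say, has disjoint meridians on opposite sides. In genus two there is then an essential separating curve that is a meridian of both sides. Thus
$$(M,P)=(M_1,P_1)\,\#\,(M_2,P_2),$$
where the $P_i$ have genus one. Each $M_i$ is $S^3$, a lens space, $S^1\times S^2$, a solid torus or $T^2\times I$. Heegaard surfaces of these manifolds are determined by their genus and partition [W1], [BO], [ST]. If either summand is $S^3$, it follows that $P$ and $Q$ are isotopic.

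Otherwise the summing sphere is essential. By the strong Haken theorem [Sc2], $Q$ can be isotoped to meet this sphere in one circle. So $Q$ is also a sum of $P_1$ and $P_2$, and can differ from $P$ only in which sides of the two tori are joined.

If both summands have boundary, the partition determines this choice. If not, assume $M_1$ is closed. Its genus one splitting can have its sides exchanged after one stabilization, since two parallel copies of $P_1$ joined by a tube stabilize both labellings. Hence $P^+$ and $Q^+$ are isotopic. ∎
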